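\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\De}{\Delta}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\phase}[2]{\medskip\noindent\textbf{Phase #1. #2.}}

\begin{document}

\title{A short proof of tree-universality for sparse expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\T(n,\De)$ for the family of trees with $n$ vertices and maximum degree at most $\De$. Han and Yang proved that, for large $n$, an $(n,d)$-expander contains every member of $\T(n,\De)$ if $d\ge\De^{5\sqrt{\log n}}$, and also if $d\ge C\De\sqrt n$. They deduced the same conclusion for $(n,d,\lambda)$-graphs with $\lambda\le d/(2\De^{5\sqrt{\log n}})$. We obtain both of their bounds from one short deterministic argument, with $3$ in place of $5$ in the exponent. The only result it quotes is Hall's theorem.
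\end{abstract}

\maketitle

\section{Introduction}

Given a family $\mathcal F$ of graphs, we say that $G$ is \emph{$\mathcal F$-universal} if each member of $\mathcal F$ has a copy in $G$. Our family is $\T(n,\De)$, the trees with $n$ vertices and maximum degree at most $\De$, and our host graphs also have $n$ vertices. When the host has vertices to spare, the work of Friedman and Pippenger~\cite{FP} and Haxell~\cite{Hax} shows that expansion is enough to embed bounded degree trees. Spanning trees are much harder. For random graphs and fixed $\De$, Montgomery~\cite{Mon19} showed that edge probability $C(\De)\log n/n$ gives universality with high probability. Cohen Antonir, Lichev and Zhukovskii~\cite{CLZ} recently removed the dependence of the constant on $\De$.

\subsection{Universality in sparse graphs}

An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices, with $d\ge1$, in which every eigenvalue but the first has absolute value at most $\lambda$. Alon, Krivelevich and Sudakov~\cite{AKS} asked whether such a graph must be $\T(n,\De)$-universal once $d/\lambda$ exceeds a constant depending on $\De$. Han and Yang~\cite{HY} proved that $d/\lambda\ge2\De^{5\sqrt{\log n}}$ suffices, for large $n$ and all $\De$. For fixed $\De$, Hyde, Morrison, M\"uyesser and Pavez-Sign\'e~\cite{HMMP} improved this to $d/\lambda\ge C(\De)\log^3n$. As far as we know, the question itself is still open.

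\subsection{Universality for $(n,d)$-expanders}

The main results of Han and Yang need no eigenvalues or regularity. They concern the following class of graphs.

\begin{definition}[Johannsen, Krivelevich and Samotij~\cite{JKS}]\label{def:exp}
A graph $G$ on $n$ vertices is an \emph{$(n,d)$-expander} if
\begin{enumerate}[label=(\roman*)]
\item every set $X$ with $1\le|X|<n/(2d)$ has at least $d|X|$ neighbours outside $X$, and
\item any two disjoint sets of the same size, at least $n/(2d)$, are joined by an edge.
\end{enumerate}
\end{definition}

It was shown in~\cite{JKS} that $(n,7\De n^{2/3})$-expanders are $\T(n,\De)$-universal for $\log n\le\De\le cn^{1/3}$. Han and Yang~\cite{HY} proved universality, for large $n$, under each of the two conditions
\[
d\ge\De^{5\sqrt{\log n}}\qquad\text{and}\qquad d=C\De\sqrt n\ \text{ with }\De\le c\sqrt n,
\]
where $C,c>0$ are absolute constants. We give a short proof of the following statement, which contains both results.

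\begin{theorem}\label{thm:main}
There is $n_0$ such that, for all integers $n\ge n_0$ and $\De\ge2$, every $(n,d)$-expander with
\[
d\ge\min\bigl\{\De^{3\sqrt{\log n}},\ 200\De\sqrt n\bigr\}
\]
is $\T(n,\De)$-universal.
\end{theorem}

The two bounds come from two choices of $h$ in the next theorem. Here $\Gamma(X)$ is the set of all vertices with a neighbour in $X$, and a graph is \emph{$m$-joined} if any two disjoint sets of $m$ vertices are joined by an edge.

\begin{theorem}\label{thm:tech}
Let $n,m,h,D$ and $\De\ge2$ be positive integers with
\begin{equation}\label{eq:par}
D\ge\De^{2h-1},\qquad D^h\ge m,\qquad n\ge10^4Dm(\De+h^2\log n).
\end{equation}
Let $G$ be an $m$-joined graph on $n$ vertices in which $|\Gamma(X)|\ge6D|X|$ whenever $|X|<m$. Then $G$ is $\T(n,\De)$-universal.
\end{theorem}

The pseudorandom results of~\cite{HY} follow as well. A graph is \emph{$(p,\beta)$-bijumbled} if $\bigl|e(X,Y)-p|X||Y|\bigr|\le\beta\sqrt{|X||Y|}$ for all vertex sets $X,Y$, where $e(X,Y)$ counts the adjacent pairs in $X\times Y$.

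\begin{corollary}\label{cor:spec}
Let $n$ be sufficiently large, $\De\ge2$ and $L=4\De^{3\sqrt{\log n}}$. Every $(n,d,\lambda)$-graph with $\lambda\le d/L$ is $\T(n,\De)$-universal. So is every $n$-vertex $(p,\beta)$-bijumbled graph with $0<\beta\le pn/L$ and minimum degree at least $4\sqrt{\beta pn}$.
\end{corollary}

This is a routine consequence of Theorem~\ref{thm:main}; see Appendix~\ref{app}. For $(n,d,\lambda)$-graphs and fixed $\De$, the bound of~\cite{HMMP} remains better than ours.

\subsection{Technical contribution}

The proofs in~\cite{HY} treat seven cases in all. They use random partitions, the pruning and regrowing of subtrees, Montgomery's path-cover theorem~\cite{Mon14}, and a further absorption argument. The closest work to ours is~\cite{HMMP}. It uses random subsets, the Ajtai--Koml\'os--Szemer\'edi sorting network, and a separate theorem of Pavez-Sign\'e~\cite{PS} on trees with many leaves, which rests in turn on the local lemma and a covering lemma from~\cite{Mon19}. We have two cases, and one embedding lemma handles both. Two devices make this possible, and we have not seen either used for this problem.

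First, we reserve no vertices of $G$. Earlier proofs choose a random set into which all small sets expand, and then work to cover it with parents of leaves. We embed some parents freely, find the few vertices that they serve badly, and steer one further parent next to each of these. Second, we need no comparator gadget. A transposition is a product of two long cyclic permutations, and each of these is carried out by one cycle drawn across spare bare paths. All edges join consecutive levels, so path lengths are preserved automatically.

The other ideas are borrowed, although we include their proofs. The division of trees by leaves and bare paths is due to Krivelevich~\cite{Kri}. Lemma~\ref{lem:online} is the online matching argument of Feldman, Friedman and Pippenger~\cite{FFP,FP}, in the nearly spanning form that goes back to Haxell~\cite{Hax}. Lemma~\ref{lem:connect} is the rollback connection of the extendability method; see~\cite{Mon19,DKN}. Placing parents of leaves by means of paths of length about $\sqrt{\log n}$ is the idea of Han and Yang~\cite{HY}. From~\cite{HMMP} we take the plan of correcting perfect matchings with a network embedded in advance, and the use of the two perfect matchings of an even cycle as the two states of a switch. Our network is derived from that of Bene\v s~\cite{Ben}. Simpler networks are known for Hamilton cycles~\cite{BMMP,Muy}, but they do not realise prescribed permutations.

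\subsection{Basic notation}

Logarithms are natural; our results imply those with base $2$. The set $\Gamma(X)$ always refers to $G$, and it may meet $X$. A path in a tree is \emph{bare} if all its vertices have degree two in the tree. Permutations are composed from right to left, and $\supp\gamma$ is the set of points moved by $\gamma$.

\section{Outline of the proofs}

Let $r$ be of order $Dm$. We replace the tree $T$ by a graph $H$ on $n-r$ vertices, with one or two distinguished sets of $r$ vertices. Lemma~\ref{lem:key} embeds $H$ so that each distinguished set has a perfect matching to the $r$ leftover vertices of $G$. The two main tasks are to choose $H$ and to prove that lemma.

If $T$ has $r$ leaves with distinct parents, we delete these leaves and distinguish their parents. The matching then finishes the embedding. Otherwise $T$ has many long bare paths. We delete one vertex from each of $r$ of them, and distinguish the two sides of the gaps. The two matchings fill all the gaps, but they reconnect the paths according to an unknown permutation. We therefore add some edges to $H$ beforehand, which allow any permutation to be undone.

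To prove Lemma~\ref{lem:key} we use the Friedman--Pippenger method. It ensures that small sets of embedded vertices expand into the leftover set. Steering ensures expansion in the opposite direction, and Hall's theorem then applies. Steering a vertex requires control of a path on $2h$ vertices. The condition $D^h\ge m$ lets us find such paths in $G$, and the condition $D\ge\De^{2h-1}$ lets us find enough of them in $T$.

\section{Preliminaries}

In this section and the next, $G$ and the parameters are as in Theorem~\ref{thm:tech}, and $V=V(G)$. Note that $D\ge\De\ge2$ and $D\ge2h$. Given a set of $m$ vertices, fewer than $m$ vertices outside it have no neighbour in it. Hence
\begin{equation}\label{eq:big}
|\Gamma(X)|>n-2m\qquad\text{whenever }|X|\ge m.
\end{equation}

\subsection{Choosing neighbours online}

An \emph{assignment} is a set $S\subseteq V$ of \emph{used} vertices, together with a map $o\colon S\to V$ such that $o(u)$ is adjacent to $u$ for all $u\in S$. We say that $o(u)$ \emph{owns} $u$. An owner need not itself be used. For $X\subseteq V$ put
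\[
f(X)=|\Gamma(X)\setminus S|+|o^{-1}(X)|-6D|X|.
\]
The assignment is \emph{good} if $f(X)\ge0$ whenever $|X|\le2m$.

\begin{lemma}\label{lem:online}
The empty assignment is good. Moreover, every good assignment has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item It remains good when any vertex is removed from $S$.
\item If $|S|\le n-13Dm$ and $v\in V$ owns fewer than $6D$ vertices, then $v$ has an unused neighbour $u$ such that the assignment remains good when $u$ is added with owner $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|S|\le n-13Dm$ and $m\le|X|\le2m$, then \eqref{eq:big} gives
\begin{equation}\label{eq:slack}
f(X)>n-2m-|S|-12Dm\ge0.
\end{equation}
Together with the expansion of sets of size less than $m$, this shows that the empty assignment is good. For (a), removing $u$ lowers $|o^{-1}(X)|$ only if $o(u)\in X$, and in that case $u$ joins $\Gamma(X)\setminus S$.

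For (b), call $X$ \emph{tight} if $|X|\le2m$ and $f(X)=0$. By \eqref{eq:slack}, tight sets have fewer than $m$ elements. The function $f$ is submodular, so for tight $X$ and $Y$ we have
\[
0\le f(X\cup Y)\le f(X)+f(Y)-f(X\cap Y)\le0.
\]
Thus the union $Z$ of all tight sets not containing $v$ is tight. Now
\[
0\le f(Z\cup\{v\})=\bigl|\Gamma(\{v\})\setminus(S\cup\Gamma(Z))\bigr|+|o^{-1}(v)|-6D,
\]
so $v$ has a neighbour $u\notin S\cup\Gamma(Z)$. Add $u$ with owner $v$. If $v\in X$, then $f(X)$ is unchanged. If $v\notin X$, then $f(X)$ drops by at most one, and it drops only if $u\in\Gamma(X)$. In that case $X\not\subseteq Z$, so $X$ was not tight.
\end{proof}

\subsection{Connecting two vertices}

\begin{lemma}\label{lem:connect}
Consider a good assignment with $|S|\le n-14Dm$ in which every vertex owns at most $3D$ vertices. For any $a,b\in V$ there is a walk $u_0u_1\dots u_{2h+1}$ from $a$ to $b$ such that $u_1,\dots,u_{2h}$ are distinct and unused, and the assignment remains good when they are added with
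\[
o(u_i)=u_{i-1}\quad(1\le i\le h),\qquad o(u_i)=u_{i+1}\quad(h<i\le2h).
\]
\end{lemma}

\begin{proof}
Let $X_0=\{a\}$. For $i=1,\dots,h$, use Lemma~\ref{lem:online}(b) to add a set $X_i$ of $\min\{D^i,m\}$ new vertices with owners in $X_{i-1}$, at most $D$ for each owner. Then add $Y_1,\dots,Y_h$ in the same way, starting from $Y_0=\{b\}$. The lemma applies throughout. Indeed, we add at most $2hm\le Dm$ vertices. Also, each vertex lies in at most three of the sets $X_0,\dots,X_h,Y_0,\dots,Y_h$, so it is asked to own at most $3D$ new vertices.

The sets $X_h$ and $Y_h$ are disjoint and have size $m$, so some $u_h\in X_h$ is adjacent to some $u_{h+1}\in Y_h$. Following owners back to $a$ and $b$ gives the walk. Remove all other new vertices by Lemma~\ref{lem:online}(a).
\end{proof}

\subsection{Routing with long cycles}

For an integer $s\ge1$, let $\Omega=\{0,1\}^s\times\{0,\dots,h\}$. We identify $\Omega_0=\{0,1\}^s$ with a subset of $\Omega$ by $x=(x,0)$.

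\begin{lemma}\label{lem:route}
There are families $\C_1,\dots,\C_{4s}$ of permutations of $\Omega$, each consisting of disjoint cycles of length at least $h+1$, with the following property. Every permutation $\sigma$ of $\Omega$ with $\supp\sigma\subseteq\Omega_0$ can be written as $\sigma_{4s}\cdots\sigma_1$, where each $\sigma_j$ is the product of a subfamily of $\C_j$.
\end{lemma}

\begin{proof}
Let $M_i$ be the perfect matching of $\Omega_0$ whose pairs differ only in coordinate $i$. An \emph{$i$-switch} is a permutation that swaps some of the pairs in $M_i$ and fixes all other points. We first recall why every permutation $\sigma$ of $\Omega_0$ is a product of $2s$ switches, of types $1,2,\dots,s,s,\dots,2,1$ in this order~\cite{Ben}. This is clear for $s=1$. In general, the union of the matchings $M_1$ and $\sigma^{-1}(M_1)$ has a proper colouring $c\colon\Omega_0\to\{0,1\}$. For every $x$, let $\tau$ replace the first coordinate of $x$ by $c(x)$, and let $\tau'$ replace the first coordinate of $\sigma x$ by $c(x)$. Since $c$ is proper, $\tau$ and $\tau'$ are $1$-switches. The permutation $\tau'\sigma\tau^{-1}$ preserves the first coordinate, and we apply induction to both halves of $\Omega_0$ simultaneously.

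We now replace each of these $2s$ rounds by two consecutive families. In a round of type $i$, for each pair $\{x,y\}\in M_i$, put
\[
\gamma=\bigl((x,0)\ (x,1)\ \cdots\ (x,h)\bigr)\quad\text{and}\quad\gamma'=(x\ y)\gamma^{-1}
\]
into the first and the second family, respectively. The cycle $\gamma$ moves $x$ and fixes $y$, so $\gamma'$ is a cycle of length $h+2$. Cycles arising from different pairs are disjoint, and $\gamma'\gamma=(x\ y)$. Hence any $i$-switch is obtained by selecting both cycles for each pair that it swaps.
\end{proof}

\subsection{Embedding with a matchable leftover}

\begin{definition}
A \emph{schedule} for a graph $H$ is an ordered partition of $V(H)$ into \emph{pieces}, each of which is either
\begin{itemize}
\item a single vertex with at most one neighbour in earlier pieces, or
\item an induced path $v_1\dots v_{2h}$ in which $v_1$ has exactly one neighbour in earlier pieces, $v_{2h}$ has at most one, and the other vertices have none.
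\end{itemize}
In the second case, if $v_{2h}$ has no neighbour in earlier pieces, we call it a \emph{tip}.
\end{definition}

The next lemma is proved in Section~\ref{sec:key}.

\begin{lemma}\label{lem:key}
Let $r\ge14Dm$, and let $H$ be a graph on $n-r$ vertices with maximum degree at most $\De+1$ and with a schedule. Let $\mathcal A$ consist of one or two disjoint $r$-subsets of $V(H)$, each containing at least $5m$ tips. Then there is an embedding $\phi$ of $H$ in $G$ such that, for each $A\in\mathcal A$, the graph $G$ has a perfect matching between $\phi(A)$ and $W=V\setminus\phi(V(H))$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:tech}}

Let $r=2^s$ be the power of two with $14Dm\le r<28Dm$. Fix $T\in\T(n,\De)$, and let $P$ be the set of vertices of $T$ that are adjacent to a leaf.

\subsection{$T$ has many leaves}

Suppose that $|P|\ge r$, and root $T$ at a vertex that is not a leaf. Choose $A\subseteq P$ of size $r$, and form $H$ by deleting one leaf adjacent to each vertex of $A$.

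Counting the vertex itself, each vertex has at most $1+\De+\dots+\De^{2h-1}<2D$ descendants within distance $2h-1$. In particular, at least $r-2D$ vertices $p\in A$ have depth at least $2h$. For each of them, let $Q_p$ be the path formed by $p$ and its $2h-1$ nearest ancestors. Repeatedly select a deepest remaining $p$, and discard all $p'$ for which $Q_{p'}$ meets $Q_p$. Such a $p'$ is a descendant of the top vertex of $Q_p$ and is no deeper than $p$, so each step discards fewer than $2D$ vertices. We obtain at least $(r-2D)/(2D)\ge5m$ disjoint paths $Q_p$.

Take these paths and all other single vertices of $H$ as pieces, in order of increasing depth of the top vertex. The only possible edge from a piece to earlier pieces joins its top vertex to its parent. So this is a schedule, and every selected $p$ is a tip. Apply Lemma~\ref{lem:key} with $\mathcal A=\{A\}$. The matching embeds the deleted leaves, which gives a copy of $T$.

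\subsection{$T$ has many long bare paths}

Suppose now that $|P|<r$. Put
\[
q=2h+2,\qquad t=(4s+1)q,\qquad k=t+q.
\]

\phase{0}{Find the paths}
The tree $T$ has at most $\De r\le n/2$ leaves. Let $T'$ be the tree obtained by deleting them. All leaves of $T'$ lie in $P$, so fewer than $r$ vertices have degree at least three in $T'$. Let $U$ consist of these vertices together with $P$, so that $|U|<2r$. Then $T'-U$ has fewer than $2r$ components, and each is a bare path of $T$. Cut them into paths on $k+1$ vertices, wasting at most $k$ vertices in each component. The number of paths obtained is at least
\[
\frac{n/2-2r-2rk}{k+1}=\frac{n}{2(k+1)}-2r\ge(h+1)r.
\]
For the last inequality, note that $k+1\le25sh$ and $s\le\frac32\log n$, whence \eqref{eq:par} gives $2(k+1)(h+3)r\le5600sh^2Dm\le n$. We may therefore fix disjoint bare paths $\omega_0\omega_1\dots\omega_k$, one for each $\omega\in\Omega$. We call them \emph{wires}.

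\phase{1}{Define and embed $H$}
Take $\C_1,\dots,\C_{4s}$ from Lemma~\ref{lem:route}. Form $H$ from $T$ by deleting the $r$ vertices $x_t$ with $x\in\Omega_0$, and adding the edges
\[
\omega_{jq}\,(\gamma\omega)_{jq+1}\qquad(1\le j\le4s,\ \ \gamma\in\C_j,\ \ \omega\in\supp\gamma).
\]
Each vertex gains at most one edge. For each $j$ and $\gamma\in\C_j$, the vertices $\omega_{jq}$ and $\omega_{jq+1}$ with $\omega\in\supp\gamma$ induce a cycle of length at least $2h+2$ in $H$. These cycles are disjoint, and no edge joins two of them.

We schedule $H$ as follows. First comes the forest obtained from $T$ by deleting the interiors of the wires, one vertex at a time. Next come the cycles, which have no edges to this forest. For each cycle we go round it one vertex at a time, and take its last $2h$ vertices as one piece. By the choice of $q$, the components of what remains are subpaths of wires with at least $2h$ vertices each. Such a subpath is attached to the earlier pieces at both ends, unless one end is a vertex $x_{t\pm1}$ with $x\in\Omega_0$, in which case it is attached only at the other end. Go along each subpath from an attached end, one vertex at a time, and take its last $2h$ vertices as one piece.

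In this schedule all vertices of $A^-=\{x_{t-1}:x\in\Omega_0\}$ and $A^+=\{x_{t+1}:x\in\Omega_0\}$ are tips. Let $\phi$ and $W$ be given by Lemma~\ref{lem:key} with $\mathcal A=\{A^-,A^+\}$. The two perfect matchings give a labelling $W=\{w_x:x\in\Omega_0\}$ and a permutation $\sigma$ of $\Omega_0$ such that
\begin{equation}\label{eq:gap}
w_x\text{ is adjacent to both }\phi\bigl((\sigma x)_{t-1}\bigr)\text{ and }\phi(x_{t+1})\qquad(x\in\Omega_0).
\end{equation}

\phase{2}{Reroute the wires}
Extend $\sigma$ by the identity on $\Omega\setminus\Omega_0$, and write $\sigma=\sigma_{4s}\cdots\sigma_1$ as in Lemma~\ref{lem:route}. Define permutations $\pi_0,\dots,\pi_{t-1}$ by $\pi_0=\mathrm{id}$ and
\[
\pi_{i+1}=\begin{cases}\sigma_j\pi_i&\text{if }i=jq\text{ with }1\le j\le4s,\\ \pi_i&\text{otherwise.}\end{cases}
\]
Then $\pi_{t-1}=\sigma$. Define $\psi\colon V(T)\to V$ by
\[
\psi(\omega_i)=\phi\bigl((\pi_i\omega)_i\bigr)\quad(\omega\in\Omega,\ 0\le i<t),\qquad\psi(x_t)=w_x\quad(x\in\Omega_0),
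\]
and let $\psi=\phi$ on all other vertices. This is a bijection, and it agrees with $\phi$ outside the interiors of the wires. So only the edges of the wires need checking. For $i<t-1$, the vertices $(\pi_i\omega)_i$ and $(\pi_{i+1}\omega)_{i+1}$ are adjacent in $H$, through either an edge of a wire or an added edge. For $x\in\Omega_0$, the two edges at $x_t$ are preserved by \eqref{eq:gap}. On all remaining edges $\psi$ agrees with $\phi$, because $\sigma$ fixes every $\omega\notin\Omega_0$. Thus $\psi$ embeds $T$ in $G$. \qed

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

We embed the pieces in order. We maintain a good assignment whose used set $S$ is the image of the pieces embedded so far, so that $|S|\le n-14Dm$. Call a vertex of $G$ \emph{idle} if it owns nothing. Since $|S|<n$, there is always an idle vertex.

\phase{1}{Embed the pieces}
For a piece that is a single vertex, apply Lemma~\ref{lem:online}(b) to the image of its earlier neighbour, or to an idle vertex if it has none. Map the piece to the new vertex.

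For a piece $v_1\dots v_{2h}$, apply Lemma~\ref{lem:connect} and map each $v_i$ to $u_i$. Here $a$ is the image of the earlier neighbour of $v_1$, and $b$ is the image of the earlier neighbour of $v_{2h}$ if there is one. If $v_{2h}$ is a tip, then we are free to choose $b$, and the tip is mapped to a neighbour of $b$. We choose an idle vertex, except as follows.

Let $A\in\mathcal A$. As soon as the first $4m$ tips in $A$ are embedded, let $R_A$ be the set of their images, and let $B_A\subseteq V$ be maximal subject to
\[
|B_A|\le2m\qquad\text{and}\qquad|\Gamma(B_A)\cap R_A|\le|B_A|.
\]
By \eqref{eq:big}, a set of size at least $m$ has more than $2m$ neighbours in $R_A$, so $|B_A|<m$. For the next $|B_A|$ tips in $A$, we let $b$ run through the vertices of $B_A$.

After each step, a vertex of $G$ owns at most $\De+1$ vertices along images of edges of $H$. In addition, it owns at most one vertex received when it was idle, and at most one for each set $B_A$. The total is at most $\De+4\le3D$. So both lemmas apply at every step, and we obtain an embedding $\phi$ of $H$.

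\phase{2}{Match the leftover vertices}
Fix $A\in\mathcal A$, and recall that $|\phi(A)|=|W|=r$. We claim that every $X\subseteq V$ with $|X|<m$ satisfies
\begin{equation}\label{eq:hall}
|\Gamma(X)\cap W|\ge|X|\qquad\text{and}\qquad|\Gamma(X)\cap\phi(A)|\ge|X|.
\end{equation}
The final assignment is good and has $W=V\setminus S$, so $|\Gamma(X)\cap W|\ge6D|X|-3D|X|\ge|X|$. For the second inequality, the set $X\setminus B_A$ has at least $|X\setminus B_A|$ neighbours in $R_A$, since otherwise it could be added to $B_A$. Moreover, we have given the vertices of $X\cap B_A$ distinct neighbours in $\phi(A)\setminus R_A$. This proves \eqref{eq:hall}.

Suppose that there is no perfect matching between $\phi(A)$ and $W$. By Hall's theorem there are $X\subseteq\phi(A)$ and $Y\subseteq W$ with $|X|+|Y|>r$ and with no edge between them. Then $|\Gamma(X)\cap W|\le r-|Y|<|X|$, and likewise $|\Gamma(Y)\cap\phi(A)|<|Y|$. Since $G$ is $m$-joined, one of $X$ and $Y$ has size less than $m$. This contradicts \eqref{eq:hall}. \qed

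\section{Proof of Theorem~\ref{thm:main}}

Let $G$ be an $(n,d)$-expander. If $d\ge n/2$, then $G$ is complete by Definition~\ref{def:exp}(ii). Otherwise put $m=\lceil n/(2d)\rceil\le n/d$. Then $G$ is $m$-joined, and $|\Gamma(X)|\ge d|X|$ whenever $|X|<m$. By Theorem~\ref{thm:tech}, it is enough to find positive integers $h$ and $D$ with
\[
D\ge\De^{2h-1},\qquad D^h\ge m,\qquad10^4D(\De+h^2\log n)\le d.
\]

If $d\ge\De^{3\sqrt{\log n}}$, take $h=\lceil\sqrt{\log n}\,\rceil$ and $D=\De^{2h}$. Then $D^h\ge4^{h^2}\ge n\ge m$. For large $n$ we have $10^4h^4\le2^{\sqrt{\log n}-3}$, and so
\[
10^4D(\De+h^2\log n)\le10^4h^4\De^{2h+1}\le\De^{3\sqrt{\log n}}\le d.
\]

Otherwise $\De^{3\sqrt{\log n}}>d\ge200\De\sqrt n$, which forces $\De\ge\log n$ for large $n$. Take $h=1$ and $D=\De m$. Then
\[
10^4D(\De+\log n)\le2\cdot10^4\De^2n/d\le d.
\]
This completes the proof. \qed

\begin{thebibliography}{99}

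\bibitem{AKS}
N.~Alon, M.~Krivelevich and B.~Sudakov.
Embedding nearly-spanning bounded degree trees.
\emph{Combinatorica}, 27:629--644, 2007.

\bibitem{Ben}
V.~E. Bene\v s.
\emph{Mathematical Theory of Connecting Networks and Telephone Traffic}.
Academic Press, 1965.

\bibitem{BMMP}
C.~Bowtell, R.~Montgomery, A.~M\"uyesser and A.~Pokrovskiy.
A proof of Andersen's rainbow path conjecture for large $n$.
arXiv:2608.06369, 2026.

\bibitem{CLZ}
A.~Cohen Antonir, L.~Lichev and M.~Zhukovskii.
Universality in random graphs via optimal linking systems: trees and beyond.
arXiv:2608.06358, 2026.

\bibitem{DKN}
N.~Dragani\'c, M.~Krivelevich and R.~Nenadov.
Rolling backwards can move you forward: on embedding problems in sparse expanders.
\emph{Trans. Amer. Math. Soc.}, 375:5195--5216, 2022.

\bibitem{FFP}
P.~Feldman, J.~Friedman and N.~Pippenger.
Wide-sense nonblocking networks.
\emph{SIAM J. Discrete Math.}, 1:158--173, 1988.

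\bibitem{FP}
J.~Friedman and N.~Pippenger.
Expanding graphs contain all small trees.
\emph{Combinatorica}, 7:71--76, 1987.

\bibitem{HY}
J.~Han and D.~Yang.
Spanning trees in sparse expanders.
arXiv:2211.04758, 2022.

\bibitem{Hax}
P.~E. Haxell.
Tree embeddings.
\emph{J. Graph Theory}, 36:121--130, 2001.

\bibitem{HMMP}
J.~Hyde, N.~Morrison, A.~M\"uyesser and M.~Pavez-Sign\'e.
Spanning trees in pseudorandom graphs via sorting networks.
arXiv:2311.03185, 2023.

\bibitem{JKS}
D.~Johannsen, M.~Krivelevich and W.~Samotij.
Expanders are universal for the class of all spanning trees.
\emph{Combin. Probab. Comput.}, 22:253--281, 2013.

\bibitem{Kri}
M.~Krivelevich.
Embedding spanning trees in random graphs.
\emph{SIAM J. Discrete Math.}, 24:1495--1500, 2010.

\bibitem{KS}
M.~Krivelevich and B.~Sudakov.
Pseudo-random graphs.
In \emph{More Sets, Graphs and Numbers}, Bolyai Soc. Math. Stud. 15, pages 199--262. Springer, 2006.

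\bibitem{Mon14}
R.~Montgomery.
Embedding bounded degree spanning trees in random graphs.
arXiv:1405.6559, 2014.

\bibitem{Mon19}
R.~Montgomery.
Spanning trees in random graphs.
\emph{Adv. Math.}, 356:106793, 2019.

\bibitem{Muy}
A.~M\"uyesser.
Hamiltonicity of mildly pseudorandom regular graphs.
arXiv:2609.35766, 2026.

\bibitem{PS}
M.~Pavez-Sign\'e.
Spanning trees in the square of pseudorandom graphs.
arXiv:2307.00322, 2023.

\end{thebibliography}

\appendix
\section{Proof of Corollary~\ref{cor:spec}}\label{app}

The expander mixing lemma~\cite[Theorem~2.11]{KS} states that an $(n,d,\lambda)$-graph is $(d/n,\lambda)$-bijumbled. If $\lambda\le d/L$, it is therefore $(p,\beta)$-bijumbled with $p=d/n$ and $\beta=d/L$. Its degree $d$ is at least $4\sqrt{\beta pn}$, because $L\ge16$. So it suffices to prove the second assertion of the corollary. That assertion follows from Theorem~\ref{thm:main} and the next proposition, a version of which appears in~\cite{HY}.

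\begin{proposition}
Let $G$ be an $n$-vertex $(p,\beta)$-bijumbled graph with $\beta>0$ and minimum degree $\delta\ge4\sqrt{\beta pn}$. If $\rho=pn/\beta\ge8$, then $G$ is an $(n,\rho/4)$-expander.
\end{proposition}

\begin{proof}
If $e(X,Y)=0$, then $|X||Y|\le(\beta/p)^2=(n/\rho)^2$. This gives Definition~\ref{def:exp}(ii). Suppose that (i) fails for a set $X$ with $1\le|X|<2n/\rho$, and let $Y=X\cup\Gamma(X)$. Then
\[
|Y|<(\rho/4+1)|X|\le3\rho|X|/8<3n/4.
\]
Since $e(X,V(G)\setminus Y)=0$, we get $|X|\le4n/\rho^2$, and hence $|Y|\le2n/\rho$. It follows that
\[
\delta\le\frac{e(X,Y)}{|X|}\le p|Y|+\beta\sqrt{|Y|/|X|}\le2\beta+\beta\sqrt\rho<4\beta\sqrt\rho=4\sqrt{\beta pn},
\]
a contradiction.
\end{proof}

\end{document}
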